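\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\klin}{\kappa_{\rm lin}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator*{\ave}{ave}
\DeclareMathOperator{\dist}{dist}

\title{Higher-Order Decorrelation: Optimal Inference for Non-linear Effects with Slowly Converging Nuisance Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inference for a treatment effect with high-dimensional covariates usually requires the product of two errors, one from the outcome model and one from the treatment model, to be negligible. We determine when this requirement can be removed. The outcome is additive in an unknown function of the treatment and an arbitrary function of the covariates. The treatment depends on the covariates through a low-dimensional index and an unknown smooth family of densities. Given black-box estimators of the outcome nuisance and the index, with errors $r_g$ and $r_\tau$, we show under regularity conditions that the minimax error for the derivative of the effect is the univariate rate plus $r_g r_\tau^{\kappa}$. Here $\kappa$ is the lowest order at which a non-constant statistic attains the Bhattacharyya bound in the treatment family. For a scalar index, the product rate $\kappa=1$ occurs only for exponential families. For generic families, and for location models with sub-Gaussian non-normal errors, $\kappa=\infty$. Any polynomial rate for the index then gives valid confidence intervals, even without an outcome model. For a linear effect and a scalar index we also obtain the exact minimax rate.
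\end{abstract}

\section{Introduction}

Additive regression lets an analyst study the non-linear effect of one exposure while adjusting for many other variables. In observational studies the adjustment set is made large in the hope of capturing all confounders. Its contributions to the outcome and to the exposure must then be learned by regularized or black-box methods, which converge slowly. Debiased procedures tolerate this up to a point, because their bias is the product of the two errors \cite{CCD,GMW,GYZ}. That product must still be smaller than the standard error. We ask whether this requirement belongs to the problem or only to the procedures.

We consider independent and identically distributed observations from the model
\begin{equation}\label{eq:outcome}
Y_i=f(D_i)+g(X_i)+\epsilon_i,\qquad \E(\epsilon_i\mid D_i,X_i)=0,\qquad 1\le i\le n,
\end{equation}
where $D_i\in\R$ is the treatment and $X_i$ collects the covariates. The target is the derivative $f'(a_0)$ at a given point. In the high-dimensional additive model of Guo, Yuan and Zhang \cite{GYZ}, $g$ is a sum of univariate functions. We place no structure on $g$. For the treatment we assume
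\begin{equation}\label{eq:treatment}
D_i\mid X_i\ \sim\ q(\cdot\mid\tau(X_i)),\qquad \tau(X_i)\in\Theta\subset\R^m,
\end{equation}
where $m$ is fixed and both the index $\tau$ and the family $q$ are unknown. This is the propensity function model of \cite{IvD} with the family left unspecified. It includes the model $D_i=X_i^\top\gamma+\delta_i$ with independent errors used in \cite{GYZ}, as well as heteroscedastic location-scale models and generalized linear models. We are given estimators $\wh g$ and $\wh\tau$, fitted on separate data. All we know about them is that their errors are at most $r_g$ and $r_\tau$.

\subsection{Results and contributions}

The answer is governed by one number $\kappa\in\{1,2,\dots,\infty\}$, which we call the order of the family $q$. It is the smallest $k$ for which some non-constant function $\Delta$ satisfies
\begin{equation}\label{eq:eigen}
\Delta(d)\,q(d\mid t)=\sum_{|\alpha|\le k}c_\alpha(t)\,\partial_t^\alpha q(d\mid t)
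\end{equation}
for all $d$ and all $t$ in an open set. We define $\klin$ in the same way with $\Delta(d)=d$.

For each $k\le\kappa$ we construct an estimator of $f'(a_0)$ that replaces the usual bias $r_gr_\tau$ by $r_gr_\tau^k$, without knowing $q$ (Theorems \ref{thm:inference} and \ref{thm:bias}). We prove that no estimator can improve on $r_gr_\tau^\kappa$, even if $q$ is known (Theorem \ref{thm:lower}). Under the conditions of Corollary \ref{cor:minimax}, the minimax rates are
\[
n^{-\frac{\beta-1}{2\beta+1}}+r_g\,r_\tau^{\kappa}\quad\text{for $f'(a_0)$},
\qquad\qquad
n^{-1/2}+r_g\,r_\tau^{\klin}\quad\text{for a linear effect},
\]
where $\beta$ is the smoothness of $f$.

Theorem \ref{thm:order} computes the order. For a scalar index, $\kappa=1$ exactly when $q$ is an exponential family on some interval, so the product rate is a property of these families alone. Intermediate orders occur; an ordered logit treatment with three levels has $\klin=2$. A generic family has $\kappa=\infty$. So do location families with sub-Gaussian non-normal errors, and location-scale families with Student or logistic errors.

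When $\kappa=\infty$, it is enough that $r_\tau\le n^{-a}$ for some $a>0$, however small. The confidence interval is then valid with $\wh g=0$. With any consistent $\wh g$, the estimator is asymptotically equivalent to the oracle estimator that knows $g$.

\subsection{Literature review and comparison}

Inference for one component of a high-dimensional additive model was studied in \cite{GMW,GYZ,LKL}. The decorrelated local linear estimator of \cite{GYZ} assumes a sparse linear treatment model with independent errors. Up to logarithmic factors, it requires $r_g\to0$ and $r_gr_\tau\ll(nh^3)^{-1/2}$, where $h$ is the bandwidth. Our results show that, for black-box initial estimators, this product condition cannot be improved when the treatment error is normal. It is unnecessary for every other smooth sub-Gaussian error, provided the index varies continuously. Higher-order corrections for dose-response curves based on smoothness in the covariates appear in \cite{BK}.

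The black-box, or structure-agnostic, minimax framework is due to \cite{BKW}. The product rate was shown to be optimal for several functionals in \cite{BKW,JS}. Refinements that use the function classes behind the learners are given in \cite{GYCF,HS}.

The closest works are \cite{MSZ} and \cite{JMS}, both on linear effects. The first constructs second-order orthogonal moments when the treatment noise is not normal. The second proves that the product rate is optimal for binary treatments and, up to logarithmic factors, for normal noise. It also obtains arbitrarily high orders when the noise is non-normal and independent of the covariates. Our characterization explains these cases, since the Bernoulli and normal families are both exponential. It extends the theory to non-linear effects and to unknown families without an independent error, with matching bounds at every finite order. The upper bounds of \cite{JMS} are not a special case of ours, since they need neither a smooth density nor a continuously distributed index.

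When the likelihood is known, higher-order orthogonal moments can be obtained by projecting on the Bhattacharyya basis $\partial_t^\alpha q/q$ \cite{WL,BJW,BJW2}. We use the same idea. The new steps in the upper bound are to replace the unknown basis by treatment densities in neighboring strata, and to show that a whole function $f$ can be separated from that basis in a stable way.

Subject to square integrability, \eqref{eq:eigen} says that $\Delta(D)$ attains the Bhattacharyya bound of order $k$ \cite{Bha}. Families with this property were studied in \cite{Fend,Wij,TA,Tan}. Parts (a) and (b) of Theorem \ref{thm:order} are in substance part of that literature, and we include short proofs. In the lower bound we hide a variable by assigning it at random on a fine partition, a device we take from \cite{RTLV,BKW}.

\medskip\noindent{\bf Organization.} Section \ref{sec:method} constructs the estimators, Section \ref{sec:theory} states the theory, and Section \ref{sec:discussion} discusses limitations. The appendix contains all proofs.

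\medskip\noindent{\bf Notations.} We write $q_t=q(\cdot\mid t)$ and
\[
\tau_i=\tau(X_i),\qquad T_i=\wh\tau(X_i),\qquad R_i=Y_i-\wh g(X_i),\qquad U_i=g(X_i)-\wh g(X_i),
\]
and drop $i$ for a generic observation. The Euclidean and maximum norms are $|\cdot|$ and $|\cdot|_\infty$, and $\|\cdot\|_s$ is the $L^s$ norm of a random variable. An average over a finite set is written $\ave$. The positive constants $c,C$ may change between occurrences. The relations $\lesssim$, $\asymp$ and $\ll$ have their usual meanings.

\section{Higher-order decorrelated estimator}\label{sec:method}

\subsection{Decorrelation and the order of a treatment model}

Regressing $R$ on $D$ estimates
\[
\bar f(d)=\E(R\mid D=d)=f(d)+b(d),\qquad b(d)=\E(U\mid D=d).
\]
The function $b$ is the bias of the plug-in method. We estimate it, up to an additive constant, and subtract it.

Consider the observations whose estimated index is near $t$. Among them, the regression of $U$ on $D$ is a ratio $\int q_u\,\nu(du)/\int q_u\,\mu(du)$, where both measures are concentrated near $t$. By Taylor's theorem, the numerator lies within about $r_gr_\tau^k$ of $\cQ_t^{k-1}$, where
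\[
\cQ_t^{k}={\rm span}\{\partial_t^\alpha q_t:|\alpha|\le k\}.
\]
The weights of \cite{GYZ} are orthogonal to $\cQ_t^0$. Removing all of $\cQ_t^{k-1}$ reduces the bias further. It also removes any part of $f$ that looks like confounding in every stratum, which leads to the following definition.

\begin{Definition}\rm
A function $\Delta$ is \emph{confounded at order $k$} if $\Delta q_t\in\cQ_t^k$ for all $t$ in some non-empty open subset of $\Theta$. The order $\kappa$ is the least $k$ at which some non-constant function is confounded. The order $\klin$ is the least $k$ at which $\Delta(d)=d$ is confounded. Either is $\infty$ if there is no such $k$.
\end{Definition}

\subsection{Construction of the bias correction}\label{sec:construction}

Fix an integer $k\ge1$, a spacing $\ell>0$, and a closed cube $\cT\subset\Theta$ on which the index has positive density. Let $\vartheta=\vartheta(k,m)\in(0,1/4)$ be the constant of Lemma \ref{lem:moments}. For $t\in\ell\mathbb Z^m$, define the cell $\cC_t=\{u:|u-t|_\infty\le\vartheta\ell\}$. Put
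\[
\cZ=\{0,\dots,k-1\}^m,\qquad G=\{t\in\ell\mathbb Z^m:\ \cC_{t+\ell z}\subset\cT\text{ for all }z\in\cZ\}.
\]
Let $\pi_t(d)=\E\{q(d\mid\tau)\mid T\in\cC_t\}$ be the treatment density in a cell, and let $u_t(d)=\E\{Uq(d\mid\tau)\mid T\in\cC_t\}$. The contrast between a cell and the whole population does not involve $f$:
\begin{equation}\label{eq:contrast}
F_t(d):=\pi_t(d)\{\E(R\mid D=d,\,T\in\cC_t)-\bar f(d)\}=u_t(d)-\pi_t(d)\,b(d).
\end{equation}
We will show that $u_t$ is, to order $\ell^k$, a linear combination of the neighboring densities $\pi_{t+\ell z}$, $z\in\cZ$. Then \eqref{eq:contrast} becomes a linear system for $b$ whose coefficients can all be estimated.

Let $I\subset I^+$ be compact intervals, with $a_0$ interior to $I$ and $I$ interior to $I^+$. Split the sample into two halves. On the first half, let $\check f$ be the regressogram of $R$ on $D$ with $\lceil\sqrt n\rceil$ equal bins of $I^+$. Let $K$ be a smooth kernel supported on $[-1,1]$, with integral one and vanishing moments of degrees $1,\dots,S-1$. Put $K_v=K(\cdot/v)/v$ with $v=(n\ell^m)^{-1/(2S+5)}$. For $d\in I$, define
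\begin{equation}\label{eq:kernel}
\wh\pi_t(d)=\ave_{i}K_v(d-D_i),\qquad \wh F_t(d)=\ave_i K_v(d-D_i)\{R_i-\check f(D_i)\},
\end{equation}
where the averages run over the observations in the second half with $T_i\in\cC_t$. Empty averages are set to zero.

Let $\cH$ be the Sobolev space of functions on $I$ with two square-integrable derivatives, with norm $\|\cdot\|$. Set
\[
e_n=\sqrt{\log n}\,(n\ell^m)^{-S/(2S+5)},\qquad \lambda=\ell^k+e_n .
\]
We define $(\wh b,\wh\xi)$ as the minimizer, over $\widetilde b\in\cH$ and $\xi_t\in\R^{\cZ}$, of the ridge criterion
\begin{equation}\label{eq:ridge}
\ave_{t\in G}\Big\|\wh F_t+\wh\pi_t\,\widetilde b-\sum_{z\in\cZ}\xi_{t,z}\,\wh\pi_{t+\ell z}\Big\|^2+\lambda^2\Big(\|\widetilde b\|^2+\ave_{t\in G}|\xi_t|^2\Big).
\end{equation}
This is a strictly convex quadratic problem. It uses neither $q$ nor $r_g$.

\subsection{Decorrelated estimator and inference for $f'(a_0)$}

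Let $\omega_1,\dots,\omega_n$ be the weights of the local polynomial estimator of a first derivative at $a_0$, with degree $\lceil\beta\rceil-1$, uniform kernel and bandwidth $h$ \cite{FG}. Our estimator and the oracle estimator are
\[
\wh{f'(a_0)}=\sum_{i=1}^n\omega_i\{R_i-\wh b(D_i)\},\qquad
\wh{f'(a_0)}^{\rm ora}=\sum_{i=1}^n\omega_i\{Y_i-g(X_i)\}.
\]
Let $\bar R$ be the average of the $R_i$ with $|D_i-a_0|\le h$. The confidence interval is
\begin{equation}\label{eq:ci}
\wh{f'(a_0)}\pm z_{\alpha/2}\sqrt{\wh{\rm V}},\qquad \wh{\rm V}=\sum_{i=1}^n\omega_i^2(R_i-\bar R)^2,
\end{equation}
where $z_{\alpha/2}$ is the upper $\alpha/2$ normal quantile.

\subsection{Decorrelation with a linear effect}\label{sec:linear}

If $f(d)=\theta d$ and $m=1$, no smoothing in $d$ is needed. Fix a bounded function $\psi$ with values in $\R^J$ that vanishes outside $I$, such as a vector of bin indicators. Let $N_t$ be the number of observations in the full sample with $T_i\in\cC_t$. Let $\wh\Psi_t$ and $\wh\Gamma_t$ be the averages of $\psi(D_i)$ and $D_i\psi(D_i)$ over these observations.

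Let $G'$ consist of every $k$th point of $G$. For $t\in G'$, let $\wh\rho_t$ be the residual of $\wh\Gamma_t$ after Euclidean projection on $\wh\Psi_t,\wh\Psi_{t+\ell},\dots,\wh\Psi_{t+(k-1)\ell}$. Define
\begin{equation}\label{eq:theta}
\wh\theta=\sum_{i=1}^nw_iR_i,\qquad
w_i=\frac{\wh\rho_t^\top\psi(D_i)}{N_t\sum_{t'\in G'}|\wh\rho_{t'}|^2}\quad\text{if }T_i\in\cC_t\text{ with }t\in G',
\end{equation}
and $w_i=0$ otherwise. Since $\wh\rho_t^\top\wh\Gamma_t=|\wh\rho_t|^2$, we have $\sum_iw_iD_i=1$.

\section{Theoretical justification}\label{sec:theory}

\subsection{Technical conditions}

We treat $\wh g$ and $\wh\tau$ as fixed functions. They may change with $n$, as may $f$, $g$, $\tau$ and the distributions of $X$ and $\epsilon$. The family $q$, the sets $\cT,I,I^+$, the integers $k,S$ and the constants $c_0,C_0$ are fixed. All bounds are therefore uniform over the models satisfying the following conditions.

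\begin{enumerate}
\item[(A1)] The function $q$ is positive and infinitely differentiable on $\cD\times\Theta$, where $\cD\supset I^+$ is an open interval and $\Theta$ is open. Each derivative $\partial_d^jq$ is bounded on $I^+\times\Theta$. Moreover, $\PP(\tau\in A)\ge c_0\,{\rm vol}(A)$ for every measurable $A\subset\cT$.
\item[(A2)] $|T-\tau|_\infty\le r_\tau$ almost surely, $\|U\|_2\le r_g\le C_0$, and $\|U\|_4\le C_0$.
\item[(A3)] On $I^+$, the function $f$ has H\"older norm of order $\beta>1$ at most $C_0$. On the event $\{D\in I^+\}$, $\E(\epsilon^2\mid D,X)\ge c_0$ and $\E(\epsilon^4\mid D,X)\le C_0$.
\end{enumerate}
The next condition concerns the tuning parameters. It refers to a compact interval $I_0$, which depends only on $(q,\cT,k)$ and is given by Lemma \ref{lem:ident}. If $q$ is analytic, $I_0$ can be any non-degenerate compact subinterval of $\cD$.
\begin{enumerate}
\item[(A4)] $1\le k\le\kappa$, $I\supset I_0$, and $\max\{2r_\tau/\vartheta,\ n^{-a_1}\}\le\ell\le\ell_0$, where $a_1<1/m$ and $\ell_0$ is a sufficiently small constant.
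\end{enumerate}

\begin{Remark}\label{rem:event}\rm
The first bound in (A2) may fail on an event of probability $o(1/n)$. Indeed, with probability tending to one the sample then comes from the conditional law given the complementary event. This law still satisfies \eqref{eq:outcome} and \eqref{eq:treatment}. The proofs use the density bound in (A1) only to bound below the probabilities of $\cT$ and of the cells, and these bounds persist because $n\ell^m\to\infty$. In particular, an $L^s$ error bound $r$ for the index allows the choice $r_\tau=n^{2/s}r$.
\end{Remark}

\begin{Remark}\rm
The estimators use $X$ only through $T$ and $\wh g(X)$. Hence $X$ may contain unmeasured confounders, as long as (A2) holds. The bound $r_\tau$ need not tend to zero, so our results also quantify the sensitivity to a small fixed amount of unmeasured confounding.
\end{Remark}

\subsection{Asymptotic normality and inference properties}

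Write $\Xi_n=r_g\ell^k+e_n$.

\begin{Theorem}\label{thm:inference}
Suppose that {\rm(A1)--(A4)} hold, $h\to0$ and $nh\to\infty$. Then
\begin{equation}\label{eq:equiv}
\wh{f'(a_0)}-\wh{f'(a_0)}^{\rm ora}=O_p\Big(\frac{r_g}{\sqrt{nh^3}}+\Xi_n\Big).
\end{equation}
If also $\Xi_n+h^{\beta-1}\ll(nh^3)^{-1/2}$, then $\{\wh{f'(a_0)}-f'(a_0)\}/\sqrt{\wh{\rm V}}$ converges in distribution to $N(0,1)$, and $\wh{\rm V}\asymp(nh^3)^{-1}$ with probability tending to one.
\end{Theorem}

\begin{Corollary}\label{cor:infinite}
Suppose that $\kappa=\infty$, that {\rm(A1)--(A3)} hold for each compact $I^+\subset\cD$, and that $r_\tau\le n^{-a}$ for some $a>0$. For every $\eta>0$, the tuning parameters can be chosen so that $\Xi_n\lesssim n^{-1/2+\eta}$. Consequently, for $h\asymp n^{-a_2}$ with $0<a_2<1$, they can be chosen so that the following hold.
\begin{enumerate}
\item[(a)] If $a_2=1/(2\beta+1)$, the error of $\wh{f'(a_0)}$ is $O_p(n^{-(\beta-1)/(2\beta+1)})$.
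\item[(b)] If $a_2>1/(2\beta+1)$, the interval \eqref{eq:ci} has asymptotic coverage $1-\alpha$.
\item[(c)] If $r_g\to0$, then $\wh{f'(a_0)}-\wh{f'(a_0)}^{\rm ora}=o_p((nh^3)^{-1/2})$.
\end{enumerate}
\end{Corollary}

Parts (a) and (b) allow $\wh g=0$ whenever $\|g(X)\|_4\le C_0$.

\begin{Remark}[The sparse linear treatment model]\rm
Let $D=X^\top\gamma+\delta$ as in \cite{GYZ}, with $X\in\R^p$ sub-Gaussian and $\E XX^\top$ well conditioned. Let $\delta$ be centered, sub-Gaussian, independent of $X$ and not normal, with a positive density whose derivatives of all orders are bounded. Then $\kappa=\infty$ by Theorem \ref{thm:order}(b). Suppose that $X^\top\gamma$ has a density bounded below on an interval, and that $\|\gamma\|_0\log p\le n^{1-a}$ for some $a>0$.

Fit the Lasso on $n/\log n$ held-out observations. With probability tending to one, $|\wh\gamma-\gamma|\lesssim n^{-a/2}\log n$ \cite{BRT,RZ}. By sub-Gaussianity and Remark \ref{rem:event}, we may take $r_\tau=n^{-a/3}$. Corollary \ref{cor:infinite} thus applies with no condition linking $\|\gamma\|_0$ to the accuracy of $\wh g$.
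\end{Remark}

For the linear effect we also allow $\cD$ to be a finite set. In that case $q(d\mid t)$ is a positive probability that is smooth in $t$, integrals over $d$ are sums, and $I=I^+=\cD$. Put $\Psi(t)=\E\{\psi(D)\mid\tau=t\}$ and $\Gamma(t)=\E\{D\psi(D)\mid\tau=t\}$.
\begin{enumerate}
\item[(B)] For every $t\in\cT$, the vectors $\Psi(t),\Psi'(t),\dots,\Psi^{(k-1)}(t),\Gamma(t)$ are linearly independent.
\end{enumerate}
Lemma \ref{lem:test} shows that (B) holds for suitable $\cT$ and bin indicators $\psi$ when $k=\klin<\infty$. It also holds for $k\le\klin$ whenever $q_t,\dots,\partial_t^{k-1}q_t$ are linearly independent at some $t$.

\begin{Theorem}\label{thm:linear}
Suppose that $m=1$, $f(d)=\theta d$, and {\rm(A1)--(A3)} and {\rm(B)} hold. Take $\ell=\max\{2r_\tau/\vartheta,n^{-1/(2k)}\}$. If $r_\tau$ is below a sufficiently small constant, then
\[
\wh\theta-\theta=O_p(n^{-1/2}+r_gr_\tau^k).
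\]
If also $r_g\to0$ and $r_gr_\tau^k\ll n^{-1/2}$, then $(\wh\theta-\theta)/\{\sum_iw_i^2(R_i-\wh\theta D_i)^2\}^{1/2}$ converges in distribution to $N(0,1)$.
\end{Theorem}

\subsection{Theoretical reasoning of decorrelation}

The difference between our estimator and the oracle estimator is
\begin{equation}\label{eq:decomp}
\sum_{i=1}^n\omega_i\{U_i-b(D_i)\}-\sum_{i=1}^n\omega_i\{\wh b(D_i)-b(D_i)\}.
\end{equation}
The first sum has mean zero given the treatments. The second is controlled by the following theorem.

\begin{Theorem}\label{thm:bias}
Under {\rm(A1)--(A4)}, $\ \sup_{d\in I}|\wh b'(d)-b'(d)|=O_p(\Xi_n)$.
\end{Theorem}

Recovering $b$ from \eqref{eq:contrast} is an inverse problem for a function, and one might expect it to be ill-posed. It is well-posed because, to order $\ell^k$, confounding within each stratum spans only a finite-dimensional space. The condition $k\le\kappa$ says that these spaces have only the constants in common.

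\subsection{Optimality}

Let $\mathcal P$ be the class of all data distributions and initial estimators that satisfy (A1)--(A3) for given $q,\cT,I^+,c_0,C_0,r_\tau,r_g$. Infima below are over all estimators based on $\{Y_i,D_i,X_i\}_{i\le n}$, $\wh g$, $\wh\tau$ and $q$.

\begin{Theorem}\label{thm:lower}
Let $q$ be as in {\rm(A1)}. Suppose that $\Delta$ is confounded at order $k$ and $\Delta'(a_0)\ne0$. There is a non-empty open set $O\subset\Theta$ with the following property. For every closed cube $\cT\subset O$, with $c_0$ small and $C_0$ large enough, there is $c>0$ such that
\[
\inf_{\widetilde\theta}\sup_{\mathcal P}\PP\big(|\widetilde\theta-f'(a_0)|\ge c\,r_gr_\tau^k\big)\ge\frac12
\]
for all $n$, all $r_g\le1$ and all sufficiently small $r_\tau$. The bound holds with $f$ restricted to multiples of $\Delta$. For $\Delta(d)=d$, it also holds for the slope $\theta$ when $\cD$ is finite.
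\end{Theorem}

We call $\varrho_n$ the minimax rate if some estimator has error $O_p(\varrho_n)$ uniformly over $\mathcal P$ and no estimator has error $o_p(\varrho_n)$ uniformly over $\mathcal P$.

\begin{Corollary}\label{cor:minimax}
Let $r_g\le1$, and let $r_\tau$ be below a sufficiently small constant.
\begin{enumerate}
\item[(a)] Suppose that $\kappa<\infty$ and $m(\beta-1)<3\kappa$. Let $a_0$, $\cT$ and the constants be as in Theorem \ref{thm:lower} with $k=\kappa$, and let $I\supset I_0$. The minimax rate for $f'(a_0)$ is $n^{-(\beta-1)/(2\beta+1)}+r_gr_\tau^\kappa$.
\item[(b)] Suppose that $m=1$, $\klin<\infty$, and $\E(D^2\mid\tau=t)$ is locally bounded. There are $\cT$, $I$ and constants for which the minimax rate for $\theta$ in the model $f(d)=\theta d$ is $n^{-1/2}+r_gr_\tau^{\klin}$.
\end{enumerate}
\end{Corollary}

In the setting of \cite{GYZ}, $m=1$ and $\beta=2$, so the restriction $m(\beta-1)<3\kappa$ always holds.

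\subsection{The order of a treatment model}

\begin{Theorem}\label{thm:order}
In parts {\rm(b)} and {\rm(c)}, let $\phi$ be a positive, infinitely differentiable density on $\R$.
\begin{enumerate}
\item[(a)] Let $m=1$. Then $\kappa=1$ if and only if, for $t$ in some open interval,
\[
q(d\mid t)=q_0(d)\exp\{A_1(t)\Delta(d)+A_0(t)\}
\]
with $A_1$ and $\Delta$ non-constant. Also, $\klin=1$ if and only if this holds with $\Delta(d)=d$.
\item[(b)] Let $q(d\mid t)=\phi(d-t)$, where $\phi$ has all exponential moments. Then $\kappa=1$ if $\phi$ is normal, and $\kappa=\infty$ otherwise.
\item[(c)] Let $q(d\mid\mu,\sigma)=\sigma^{-1}\phi((d-\mu)/\sigma)$. Then $\kappa=\infty$ if $\phi$ is a Student density. The same holds if $\phi$ solves no non-trivial linear differential equation with polynomial coefficients, as is the case for the logistic density.
\item[(d)] If $D=(t+Z)^2$ with $Z$ standard normal and $t>0$, then $\kappa=\klin=2$. The ordered logit model on $\{0,1,2\}$ has $\klin=2$.
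\item[(e)] Among positive smooth families on $[0,1]\times[0,1]^m$, with the $C^\infty$ topology, those with $\kappa=\infty$ contain a countable intersection of dense open sets.
\end{enumerate}
\end{Theorem}

\section{Conclusion and discussion}\label{sec:discussion}

The cost of using black-box nuisance estimators is determined by the Bhattacharyya order of the treatment family. The familiar product rate is the case of order one. Normal and binary treatment models have this order, but generic continuous treatment models have infinite order.

The results have several limits. The constants depend on $q$ and can be large when $q$ is close to a family of lower order, much as with a weak instrument. The procedure needs an upper bound on $r_\tau$ and a lower bound on $\kappa$, and we do not provide data-driven choices or numerical evidence. The index error must be small uniformly or in a high moment; an $L^2$ bound alone is not covered. For finite $\kappa$ with $m(\beta-1)\ge3\kappa$, our upper and lower bounds need not match. Finally, the lower bound concerns black-box use of the initial estimators, and methods that exploit sparsity or smoothness of $g$ can do better.

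\appendix

\section{Notations and Lemmas}

Distances between functions on $I$ are taken in $\cH$. We use the standard inequalities $\|uw\|\le C\|u\|\|w\|$ and $\sup_I|u'|\le C\|u\|$.

Since $r_\tau\le\vartheta\ell/2$, every cell $\cC_t\subset\cT$ satisfies
\begin{equation}\label{eq:cells}
\PP(T\in\cC_t)\ge c_0(\vartheta\ell)^m,\qquad |\tau-t|_\infty\le2\vartheta\ell\ \text{ on the event }\{T\in\cC_t\}.
\end{equation}
The cells are disjoint and $|G|\asymp\ell^{-m}$. Hence $\bar u_t^2=\E(U^2\mid T\in\cC_t)$ satisfies
\begin{equation}\label{eq:ubar}
\ave_{t\in G}\bar u_t^2\le Cr_g^2 .
\end{equation}
By (A1), the marginal density $\pi(d)=\E q(d\mid\tau)$ is bounded below on $I^+$, and $b(d)=\E\{Uq(d\mid\tau)\}/\pi(d)$. Therefore, for $d\in I^+$ and each $j\ge0$,
\begin{equation}\label{eq:bsmooth}
|b^{(j)}(d)|\le C_jr_g,\qquad \E(U^2\mid D=d)\le Cr_g^2,\qquad \E(U^4\mid D=d)\le C.
\end{equation}

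Linear independence of finitely many functions is witnessed by a non-zero determinant of their values at finitely many points. So $\dim\cQ_t^j$ is lower semicontinuous in $t$. Being bounded, it is constant on some ball inside any given open set. On a smaller ball, a fixed set of derivatives $\partial_t^\alpha q_t$ forms a basis. By Cramer's rule, a smooth family of elements of $\cQ_t^j$ has smooth coefficients in this basis.

The following lemmas are proved in Appendix \ref{app:lemmas}.

\begin{Lemma}\label{lem:moments}
There are $\vartheta\in(0,1/4)$ and $C$, depending only on $(k,m)$, with the following properties. For $z\in\cZ$, let $\mu_z$ be a probability measure supported on $\{u:|u-t-\ell z|_\infty\le2\vartheta\ell\}$. Then the matrix
\[
{\bf M}=\Big(\int\Big(\frac{u-t}{\ell}\Big)^\alpha\mu_z(du)\Big)_{\alpha,z\in\cZ}
\]
has an inverse of norm at most $C$. Let $\nu$ be a signed measure supported on $\{u:|u-t|_\infty\le2\vartheta\ell\}$, with total variation $|\nu|$. There is $\xi\in\R^\cZ$ with $|\xi|\le C|\nu|$ such that, for every $k$ times continuously differentiable $\Phi$ with values in a Hilbert space,
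\[
\Big\|\int\Phi\,d\nu-\sum_{z\in\cZ}\xi_z\int\Phi\,d\mu_z\Big\|\le C\ell^k|\nu|\max_{|\alpha|=k}\ \sup_{|u-t|_\infty\le k\ell}\|\partial^\alpha\Phi(u)\|.
\]
\end{Lemma}

\begin{Lemma}\label{lem:ident}
Let $1\le k\le\kappa$. There is a compact interval $I_0\subset\cD$ with the following property. For each compact interval $I$ with $I_0\subset I\subset\cD$, there is $c>0$ such that, for all small $\ell$,
\[
\ave_{t\in G}\dist^2(q_t\Delta,\cQ_t^{k-1})\ge c\|\Delta\|^2\qquad\text{for all }\Delta\in\cH\text{ with }\int_I\Delta=0 .
\]
If $q$ is analytic, any non-degenerate $I_0$ will do.
\end{Lemma}

\begin{Lemma}\label{lem:estimation}
Under {\rm(A1)--(A4)}, $\max_{\cC_t\subset\cT}\|\wh\pi_t-\pi_t\|\le Ce_n$ with probability tending to one, and $\ave_{t\in G}\|\wh F_t-F_t\|^2=O_p(e_n^2)$.
\end{Lemma}

\begin{Lemma}\label{lem:test}
Let $m=1$, $k\le\klin$, and let $O\subset\Theta$ be an open interval. Suppose that one of the following holds:
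\begin{enumerate}
\item[(i)] $q_t,\dots,\partial_t^{k-1}q_t$ are linearly independent at some $t\in O$;
\item[(ii)] $k=\klin$, and \eqref{eq:eigen} holds on $O$ with $\Delta(d)=d$.
\end{enumerate}
Then {\rm(B)} holds for some closed interval $\cT\subset O$, with $\psi$ the indicators of a sufficiently fine partition of a sufficiently large $I$.
\end{Lemma}

\section{Proof of Theorem \ref{thm:bias}}

\noindent\emph{Step 1: the criterion is small at the true bias function.} Fix $t\in G$. Apply Lemma \ref{lem:moments} with $\Phi(u)=q_u\in\cH$, with $\mu_z$ the law of $\tau$ given $T\in\cC_{t+\ell z}$, and with $\nu(A)=\E(U{\bf 1}\{\tau\in A\}\mid T\in\cC_t)$. The support conditions hold by \eqref{eq:cells}, and $|\nu|\le\bar u_t$. Using \eqref{eq:contrast}, we obtain $\xi_t^*$ such that
\[
|\xi_t^*|\le C\bar u_t,\qquad \Big\|F_t+\pi_tb-\sum_z\xi^*_{t,z}\pi_{t+\ell z}\Big\|\le C\ell^k\bar u_t .
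\]
By \eqref{eq:ubar}, \eqref{eq:bsmooth} and Lemma \ref{lem:estimation}, the value of \eqref{eq:ridge} at $(b,\xi^*)$ is $O_p(e_n^2+\lambda^2r_g^2)=O_p(\Xi_n^2)$. The value at the minimizer is no larger.

\medskip\noindent\emph{Step 2: the error lies close to the confounding spaces.} Put $\Delta=\wh b-b$ and $\delta_t=\wh\xi_t-\xi_t^*$. Step 1 and the triangle inequality give
\begin{equation}\label{eq:two}
\lambda^2\Big(\|\Delta\|^2+\ave_t|\delta_t|^2\Big)=O_p(\Xi_n^2),\qquad
\ave_t\Big\|\wh\pi_t\Delta-\sum_z\delta_{t,z}\wh\pi_{t+\ell z}\Big\|^2=O_p(\Xi_n^2).
\end{equation}
Since $e_n\le\lambda$, the first bound and Lemma \ref{lem:estimation} let us replace each estimated density by the true one in the second bound.

Expanding $q_u$ about $u=t$ gives
\[
\dist(\pi_{t+\ell z},\cQ_t^{k-1})\le C\ell^k\le C\lambda\qquad\text{for all }z\in\cZ .
\]
Write $\Delta=\bar\Delta+\Delta_0$, where $\bar\Delta$ is the mean of $\Delta$ on $I$, so that $|\bar\Delta|\le C\|\Delta\|$. Then $\sum_z\delta_{t,z}\pi_{t+\ell z}-\bar\Delta\pi_t$ lies within $C\lambda(|\delta_t|+\|\Delta\|)$ of $\cQ_t^{k-1}$. By \eqref{eq:two},
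\[
\ave_t\dist^2(\pi_t\Delta_0,\cQ_t^{k-1})=O_p(\Xi_n^2).
\]

\medskip\noindent\emph{Step 3: identification.} We have $\|\pi_t-q_t\|\le C\ell$. Lemma \ref{lem:ident} therefore yields
\[
c\|\Delta_0\|^2\le\ave_t\dist^2(q_t\Delta_0,\cQ_t^{k-1})\le O_p(\Xi_n^2)+C\ell^2\|\Delta_0\|^2 .
\]
For small $\ell_0$, the last term is at most half of the left side. Hence $\sup_I|\Delta'|\le C\|\Delta_0\|=O_p(\Xi_n)$. \hfill$\square$

\section{Proof of Theorem \ref{thm:inference} and Corollary \ref{cor:infinite}}

The density $\pi$ is continuous and positive at $a_0$. So the rescaled Gram matrix of the local polynomial fit converges in probability to a positive definite matrix. With probability tending to one, the weights therefore have the following standard properties \cite{FG}. They vanish for $|D_i-a_0|>h$, they reproduce the derivative of every polynomial of degree at most $\lceil\beta\rceil-1$, and
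\[
\max_i|\omega_i|\le\frac{C}{nh^2},\qquad\sum_i|\omega_i|\le\frac Ch,\qquad\sum_i\omega_i^2\asymp\frac1{nh^3}.
\]

By \eqref{eq:bsmooth}, the first sum in \eqref{eq:decomp} has conditional variance at most $Cr_g^2/(nh^3)$ given the treatments. Since $\sum_i\omega_i=0$, the second sum is at most $\sum_i|\omega_i|\,h\sup_I|\wh b'-b'|$ in absolute value, which is $O_p(\Xi_n)$ by Theorem \ref{thm:bias}. This bound does not require $\wh b$ to be independent of the sample. We have proved \eqref{eq:equiv}.

Now put $\varepsilon_i=R_i-\bar f(D_i)=\epsilon_i+U_i-b(D_i)$. The same bound and Taylor's theorem for $f$ give
\[
\wh{f'(a_0)}-f'(a_0)=\sum_i\omega_i\varepsilon_i+O_p(h^{\beta-1}+\Xi_n).
\]
Given the treatments, the $\varepsilon_i$ with $D_i\in I$ are independent and centered, with variances at least $c_0$ and bounded fourth moments. Let ${\rm V}\asymp(nh^3)^{-1}$ be the conditional variance of $\sum_i\omega_i\varepsilon_i$. Since $\max_i\omega_i^2/{\rm V}\lesssim1/(nh)$, Lyapunov's theorem shows that $\sum_i\omega_i\varepsilon_i/\sqrt{\rm V}$ is asymptotically standard normal. Chebyshev's inequality shows that $\sum_i\omega_i^2\varepsilon_i^2/{\rm V}\to1$ in probability. Finally, $R_i-\bar R-\varepsilon_i=\bar f(D_i)-\bar R=O_p(h+(nh)^{-1/2})$ uniformly over the window. Hence $\wh{\rm V}/{\rm V}\to1$ in probability, and the theorem follows.

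For the corollary, we may assume $\eta<1$. Take $\ell=n^{-a_1}$ with $0<a_1<\min\{a,\eta/m\}$, then $k\ge1/(2a_1)$, and then $S$ large. This gives $\ell^k\le n^{-1/2}$ and $e_n\lesssim n^{-1/2+\eta}$. With $\eta<3a_2/2$ we have $\Xi_n\ll(nh^3)^{-1/2}$, and (a)--(c) follow. \hfill$\square$

\section{Proof of Theorem \ref{thm:linear}}

By \eqref{eq:cells} and Chernoff's bound, $N_t\ge cn\ell$ for all cells in $\cT$ with probability tending to one. We condition on covariates $X_1,\dots,X_n$ for which this holds. Expectations in this proof are conditional on them.

\medskip\noindent\emph{Step 1: the residual vectors.} For $t\in G'$, let $\mu_z$ be the empirical law of the $\tau_i$ with $T_i\in\cC_{t+\ell z}$, and let ${\bf M}_t$ be the matrix of Lemma \ref{lem:moments}. The matrix
\[
\wh{\bf A}_t=(\wh\Psi_t,\dots,\wh\Psi_{t+(k-1)\ell})\,{\bf M}_t^{-1}\,{\rm diag}(1,\ell^{-1},\dots,\ell^{-(k-1)})
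\]
has the same column space as the vectors $\wh\Psi_{t+\ell z}$. Since $\E\wh\Psi_{t+\ell z}=\int\Psi\,d\mu_z$, Taylor's theorem gives
\[
\E\wh{\bf A}_t=\big(\Psi^{(j)}(t)/j!\big)_{0\le j<k}+O(\ell),\qquad \E\wh\Gamma_t=\Gamma(t)+O(\ell).
\]
The variances of $\wh{\bf A}_t$ and $\wh\Gamma_t$ are at most $C/(n\ell^{2k-1})$.

Let $\rho_t$ be the residual of $\E\wh\Gamma_t$ after projection on the columns of $\E\wh{\bf A}_t$. By (B) and compactness of $\cT$, for small $\ell$ we have $c\le|\rho_t|\le C$, and the residual is a Lipschitz function of the matrix and the vector on a neighborhood of fixed radius. Also, $|\wh\rho_t|\le C$ always. It follows that
\begin{equation}\label{eq:rho}
\E|\wh\rho_t-\rho_t|^2\le\frac{C}{n\ell^{2k-1}}\le Cn^{-1/(2k)}.
\end{equation}
Thus $\ave_{t\in G'}|\wh\rho_t|^2\ge c$ with probability tending to one. On that event, $\max_i|w_i|\le C/n$. Since $\sum_iw_iD_i=1$, and $w_i=0$ unless $D_i\in I$, we also have $\sum_iw_i^2\asymp1/n$.

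\medskip\noindent\emph{Step 2: the nuisance term.} We have $\wh\theta-\theta=\sum_iw_i\epsilon_i+\sum_iw_iU_i$. Let $\widetilde u_t^2$ be the average of $U_i^2$ over the cell $\cC_t$. Then $\ave_{t\in G'}\widetilde u_t^2\le Cn^{-1}\sum_iU_i^2=O_p(r_g^2)$.

Apply Lemma \ref{lem:moments} with $\Phi=\Psi$ and with $\nu$ placing mass $U_i/N_t$ at each $\tau_i$ with $T_i\in\cC_t$. The resulting $\xi_t$ depends only on the covariates. Put
\[
\zeta_t=\frac1{N_t}\sum_{T_i\in\cC_t}U_i\psi(D_i)-\sum_{z=0}^{k-1}\xi_{t,z}\wh\Psi_{t+\ell z}.
\]
Because $\wh\rho_t$ is orthogonal to each $\wh\Psi_{t+\ell z}$,
\[
\sum_iw_iU_i=\frac{\ave_{t\in G'}\wh\rho_t^\top\zeta_t}{\ave_{t\in G'}|\wh\rho_t|^2}.
\]
The $\zeta_t$ for $t\in G'$ use disjoint observations, so they are independent. They satisfy $|\E\zeta_t|\le C\ell^k\widetilde u_t$ and $\E|\zeta_t-\E\zeta_t|^2\le C\widetilde u_t^2/(n\ell)$. Write
\[
\wh\rho_t^\top\zeta_t=\wh\rho_t^\top\E\zeta_t+\rho_t^\top(\zeta_t-\E\zeta_t)+(\wh\rho_t-\rho_t)^\top(\zeta_t-\E\zeta_t),
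\]
and average over $G'$. The first term is $O_p(r_g\ell^k)$. The second is $O_p(r_gn^{-1/2})$, by independence and $|G'|\asymp1/\ell$. The third is $O_p(r_g/(n\ell^k))$, by \eqref{eq:rho} and the Cauchy--Schwarz inequality. With our choice of $\ell$,
\[
\sum_iw_iU_i=O_p(r_gr_\tau^k+r_gn^{-1/2}).
\]

\medskip\noindent\emph{Step 3: the noise term.} Given all treatments and covariates, $\sum_iw_i\epsilon_i$ is a sum of independent centered terms with variance ${\rm V}\asymp1/n$. This proves the rate. Under the additional conditions, Step 2 gives $\sum_iw_iU_i=o_p(n^{-1/2})$, and Lyapunov's theorem applies as before. Finally, $\sum_iw_i^2\epsilon_i^2/{\rm V}\to1$ in probability, while $\sum_iw_i^2\{U_i+(\theta-\wh\theta)D_i\}^2=o_p(1/n)$. So the variance estimator is consistent. \hfill$\square$

\section{Proof of Theorem \ref{thm:lower} and Corollary \ref{cor:minimax}}

Choose an open set $O$ on which \eqref{eq:eigen} holds with smooth coefficients $c_\alpha$. Let $\cT'\subset O$ be a closed cube whose interior contains $\cT$. Write $r=r_\tau$, and take $r$ so small that $\cT+[-r,r]^m\subset\cT'$ and that $\cT'+[-r,r]^m$ lies in a fixed compact subset of $O$.

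\medskip\noindent\emph{Step 1: a hidden variable that imitates $\Delta$.} Let $T$ be uniform on $\cT'$. Let $V$ be independent of $T$, with density $\varpi(x)\propto\prod_{j=1}^m(1-x_j^2)_+^{4k}$. Put $\tau=T+rV$ and draw $D$ from $q_\tau$. Given $T$, the index has density $p_T(t)=r^{-m}\varpi((t-T)/r)$. Define
\[
s(T,V)=\frac1{p_T(t)}\sum_{|\alpha|\le k}(-1)^{|\alpha|}\partial_t^\alpha\{c_\alpha(t)p_T(t)\}\Big|_{t=T+rV}.
\]
The density $p_T$ has compact support and $k$ continuous derivatives. Integrating by parts and using \eqref{eq:eigen}, we get
\[
\int s\,q(d\mid t)p_T(t)\,dt=\int\sum_\alpha c_\alpha(t)\,\partial_t^\alpha q(d\mid t)\,p_T(t)\,dt=\Delta(d)\int q(d\mid t)p_T(t)\,dt .
\]
That is,
\begin{equation}\label{eq:mimic}
\E\{s(T,V)\mid D,T\}=\Delta(D).
\end{equation}
Moreover, $|s(T,V)|\le Cr^{-k}\prod_j(1-V_j^2)^{-k}$, so $\E(s^4\mid T)\le Cr^{-4k}$. Since $q$ is bounded above and below on compact sets, we also have $\E(s^4\mid D,T)\le Cr^{-4k}$ on $\{D\in I^+\}$.

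\medskip\noindent\emph{Step 2: two models with the same law of $(Y,D,T)$.} Let $\theta_1=c_1r_gr^k$ with $c_1$ a small constant. In Model 1, put
\[
f=\theta_1\Delta,\qquad g=-\theta_1s(T,V),\qquad\epsilon\sim N(0,1)\text{ independent of }(D,T,V).
\]
By \eqref{eq:mimic}, $\E(Y\mid D,T)=0$. In Model 0, put $f=g=0$. Given $(D,T,V)$, draw $Y=\epsilon$ from the conditional law of $Y$ given $(D,T)$ in Model 1. This error has conditional mean zero and conditional variance at least one. By Step 1, its conditional fourth moment is bounded on $\{D\in I^+\}$.

Both models satisfy (A3), and they give the same law to $(Y,D,T)$. For small $c_1$, Model 1 has $\|g\|_4\le r_g/2$. The two values of $f'(a_0)$ differ by $\theta_1|\Delta'(a_0)|$.

\medskip\noindent\emph{Step 3: making the covariates fully observed.} Let $X=(T,W)$, with $W$ uniform on $[0,1]$ and independent of $T$. Take $\wh\tau(X)=T$ and $\wh g=0$. Divide $[0,1]$ into $N$ equal intervals, and draw $V^{(1)},\dots,V^{(N)}$ independently from $\varpi$. In both models, set $V=V^{(j)}$ when $W$ lies in the $j$th interval. This defines two priors on models of the form \eqref{eq:outcome}--\eqref{eq:treatment}.

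For every draw, $|T-\tau|_\infty\le r$, the index has density at least $1/{\rm vol}(\cT')$ on $\cT$, and (A3) holds. By the law of large numbers, $\|g\|_4\le r_g$ with prior probability tending to one as $N\to\infty$. So both priors concentrate on $\mathcal P$.

The variables $W_1,\dots,W_n$ fall in distinct intervals with probability at least $1-n^2/N$. Given such values, the $n$ hidden variables are independent draws from $\varpi$, and by Step 2 the two mixture distributions of the data coincide. Their total variation distance is thus at most $n^2/N$. No estimator can be at distance less than $\theta_1|\Delta'(a_0)|/2$ from both values of $f'(a_0)$. Its two error probabilities therefore sum to at least $1-o(1)$ as $N\to\infty$, which proves the theorem. No step uses continuity of $D$, so the argument also covers finite $\cD$.

\medskip\noindent\emph{Proof of Corollary \ref{cor:minimax}.} The submodel with $g=\wh g=0$, $T=\tau$ uniform on $\cT$ and normal errors is a univariate regression. It gives the classical lower bounds $n^{-(\beta-1)/(2\beta+1)}$ for the derivative \cite{Sto} and $n^{-1/2}$ for the slope. Theorem \ref{thm:lower} gives the remaining terms.

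For the upper bound in (a), take $k=\kappa$, $h\asymp n^{-1/(2\beta+1)}$ and $\ell=\max\{2r_\tau/\vartheta,n^{-1/(2\kappa+m)}\}$. The restriction $m(\beta-1)<3\kappa$ is equivalent to $\kappa/(2\kappa+m)>(\beta-1)/(2\beta+1)$. For large $S$ it gives $\Xi_n\lesssim r_gr_\tau^\kappa+n^{-(\beta-1)/(2\beta+1)}$, and \eqref{eq:equiv} applies. For (b), apply Lemma \ref{lem:test}(ii) inside the set $O$ of Theorem \ref{thm:lower}, and then Theorem \ref{thm:linear}. \hfill$\square$

\section{Proof of Theorem \ref{thm:order}}

\noindent(a) Only constants are confounded at order zero. At order one, \eqref{eq:eigen} reads $\Delta=c_0(t)+c_1(t)\,\partial_t\log q_t$. If $\Delta$ is non-constant, then $c_1(t)\neq0$, so $\partial_t\log q_t=B_1(t)\Delta+B_0(t)$ with $B_1\ne0$. Evaluating at two points where $\Delta$ differs shows that $B_0$ and $B_1$ are smooth. Integration in $t$ gives the exponential form. Conversely, differentiate that form on an interval where $A_1'\ne0$.

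\medskip\noindent(b) A normal density satisfies $x\phi=c\phi-c'\phi'$ for some constants $c,c'$, so it has $\kappa=1$.

Conversely, suppose that a non-constant $\Delta$ is confounded at order $k$. Let $\cS$ be the complex span of $\phi^{(j)}/\phi$, $0\le j\le k$. Then $\Delta$ is smooth and $\Delta(t+\cdot)\in\cS$ for $t$ in an open interval. A finite-dimensional space is closed under pointwise limits, so differentiation in $t$ gives $\Delta^{(j)}(t+\cdot)\in\cS$ for every $j$. Hence the complex span $E$ of the derivatives $\Delta^{(j)}$, $j\ge0$, is finite-dimensional and invariant under differentiation.

If differentiation has a non-zero eigenvalue $\zeta$ on $E$, then $E$ contains $e^{\zeta d}$. Otherwise $\Delta$ is a polynomial, and $E$ contains a polynomial of degree one. Thus there is a polynomial $P$ with
\[
e^{\zeta x}\phi=P(\partial)\phi\qquad\text{or}\qquad x\phi=P(\partial)\phi .
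\]
Let $M(y)=\int e^{yx}\phi(x)\,dx$, an entire function. Multiply by $e^{yx}\chi(x/L)$, where $\chi$ is a smooth cutoff, integrate by parts, and let $L\to\infty$. We obtain, respectively,
\[
M(y+\zeta)=P(-y)M(y)\qquad\text{or}\qquad M'(y)=P(-y)M(y).
\]

In the first case, $|P(-y)|\le M(y+{\rm Re}\,\zeta)/M(y)$ for real $y$. This ratio is positive, and it is monotone because $\log M$ is convex. So it is bounded on a half-line, and $P$ is constant. Then $e^{\zeta x}$ is constant, a contradiction.

In the second case, $M$ is the exponential of a polynomial. Marcinkiewicz's theorem \cite{Mar} states that a characteristic function of this form has a polynomial of degree at most two. Hence $\phi$ is normal.

\medskip\noindent(c) Put $x=(d-\mu)/\sigma$. By induction, every derivative of $q$ in $(\mu,\sigma)$ of order at most $k$ is a linear combination of the functions $x^i\phi^{(j)}(x)$ with $i\le j\le k$. Let $\cS$ be the complex span of the corresponding ratios $x^i\phi^{(j)}/\phi$. If a non-constant $\Delta$ is confounded at order $k$, then $\Delta(\mu+\sigma\,\cdot)\in\cS$ for $(\mu,\sigma)$ in an open rectangle.

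As in (b), either $x\in\cS$, or there is $\zeta\ne0$ with $e^{\sigma\zeta x}\in\cS$ for all $\sigma$ in an interval. The latter is impossible in finite dimension. The former is a non-trivial linear differential equation for $\phi$ with polynomial coefficients. For a Student density it cannot hold, since every element of $\cS$ is bounded. The logistic density solves no equation of this type: it has infinitely many complex poles, whereas a solution can be singular only at zeros of the leading coefficient.

\medskip\noindent(d) In the first model, $q(d\mid t)=(2\pi d)^{-1/2}e^{-(d+t^2)/2}\cosh(t\sqrt d)$. So $(\partial_t+t)^2q=d\,q$ and $\klin\le2$. The scores $-t+\sqrt d\tanh(t\sqrt d)$ are linearly independent for distinct $t>0$, because as functions of $\sqrt d$ their nearest poles $\pm i\pi/(2t)$ are distinct. The scores of a one-parameter exponential family span at most two dimensions, so $\kappa\ge2$ by (a).

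In the ordered logit model, $\PP(D\le j\mid t)=(1+e^{t-s_j})^{-1}$ with cut points $s_0<s_1$. The three probabilities are linearly independent analytic functions of $t$. Their Wronskian is therefore non-zero on an interval, where $\cQ_t^2=\R^3$. Hence $\klin\le2$. By (a), $\klin=1$ would force $q(0\mid t)q(2\mid t)/q(1\mid t)^2$ to be constant on an interval. This ratio is proportional to $(e^{-t}+e^{-s_1})(1+e^{t-s_0})$, which is not.

\medskip\noindent(e) Fix $k$ and distinct rational points $t,t'\in(0,1)^m$. Consider the families for which the functions $\partial^\alpha q_t/q_t$ with $|\alpha|\le k$, together with $\partial^\alpha q_{t'}/q_{t'}$ with $1\le|\alpha|\le k$, are linearly independent. This set is open, because it is defined by a non-zero Gram determinant.

The set contains a family $q^*$: let $q^*_t=q^*_{t'}=1$, and let the other derivatives at $t$ and $t'$ be small multiples of distinct functions $\cos(2\pi jd)$. For any $q$, the Gram determinant of $(1-y)q+yq^*$ is analytic in $y\in[0,1]$ and non-zero at $y=1$. So it is non-zero for arbitrarily small $y$, and the set is dense.

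For a family in this set, only constants $\Delta$ satisfy both $\Delta q_t\in\cQ_t^k$ and $\Delta q_{t'}\in\cQ_{t'}^k$. Intersecting over $k$, $t$ and $t'$ proves the claim. \hfill$\square$

\section{Proofs of the Lemmas}\label{app:lemmas}

\subsection{Proof of Lemma \ref{lem:moments}}

If each $\mu_z$ is the point mass at $t+\ell z$, then ${\bf M}$ is the $m$th Kronecker power of the Vandermonde matrix with nodes $0,\dots,k-1$, which is invertible. In general, each entry differs from this case by at most $C\vartheta$. So the inverse is bounded for small $\vartheta$.

Put $\xi={\bf M}^{-1}\big(\int((u-t)/\ell)^\alpha\,\nu(du)\big)_{\alpha\in\cZ}$. Then $|\xi|\le C|\nu|$. The measure $\nu-\sum_z\xi_z\mu_z$ has total variation at most $C|\nu|$, and it annihilates all polynomials of total degree less than $k$. Integrating the Taylor expansion of $\Phi$ about $t$ against this measure gives the bound. \hfill$\square$

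\subsection{Proof of Lemma \ref{lem:ident}}

Write $\cQ_t=\cQ_t^{k-1}$ and $\cS_t=\{s/q_t:s\in\cQ_t\}$. Choose an open ball $O\subset\cT$ on which $\dim\cQ_t$ is constant. Since $k-1<\kappa$, the intersection $\bigcap_{t\in O}\cS_t$ consists of the constants. The spaces are finite-dimensional, so finitely many points $t_1,\dots,t_L\in O$ give the same intersection.

Choose $I_0$ so large that restriction to $I_0$ is injective on the finite-dimensional space $\sum_l\cS_{t_l}$. If $q$ is analytic, any non-degenerate interval has this property. For $I\supset I_0$, the restrictions of the spaces $\cS_{t_l}$ to $I$ then also have only the constants in common.

We claim that for some $c>0$,
\begin{equation}\label{eq:finite}
\sum_{l=1}^L\dist^2(q_{t_l}\Delta,\cQ_{t_l})\ge c\|\Delta\|^2\qquad\text{whenever }\int_I\Delta=0 .
\end{equation}
If not, there are mean-zero functions $\Delta_j$ of unit norm for which the left side tends to zero. Multiplication by $1/q_{t_l}$ is bounded on $\cH$, so the distance from $\Delta_j$ to each $\cS_{t_l}$ tends to zero. Since $\cS_{t_1}$ is finite-dimensional, a subsequence converges in $\cH$. Its limit has unit norm and mean zero, and it lies in every $\cS_{t_l}$, so it is constant. This is a contradiction.

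Next choose a basis of $\cQ_{t_l}$ among the derivatives of $q$. For $t$ near $t_l$, the same derivatives remain linearly independent on $I$. They span $\cQ_t$, because the dimension is constant. Hence the orthogonal projection onto $\cQ_t$ in $\cH$ is continuous at $t_l$ in operator norm, and so is multiplication by $q_t$. Therefore \eqref{eq:finite} holds, with a smaller $c$, when each $t_l$ is replaced by any point of a small ball around it.

For small $\ell$, each of these balls contains at least a fixed fraction of the points of $G$. Averaging over the choices of one grid point in each ball proves the lemma. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:estimation}}

Let $n_t$ be the number of observations in the second half with $T_i\in\cC_t$. By \eqref{eq:cells}, Chernoff's bound and a union bound, with probability tending to one every $n_t$ is at least $cn\ell^m$ and every bin of the regressogram contains at least $c\sqrt n$ observations. We condition on the cell memberships in the second half and on the treatments in the first half, and we assume these bounds hold. We use the facts
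\[
\|K_v(\cdot-x)\|\le Cv^{-5/2},\qquad \|K_v*u-u\|\le Cv^S\max_{j\le S+2}\sup_{I^+}|u^{(j)}|,
\]
valid for small $v$, and $v^S=v^{-5/2}(n\ell^m)^{-1/2}=e_n/\sqrt{\log n}$.

The estimator $\wh\pi_t$ is an average of $n_t$ independent elements of $\cH$, each of norm at most $Cv^{-5/2}$, with mean $K_v*\pi_t$. By the bounded differences inequality, $\|\wh\pi_t-K_v*\pi_t\|\le Cv^{-5/2}\sqrt{\log n/n_t}$ with probability at least $1-n^{-2}$. The bias is at most $Cv^S$ by (A1). A union bound over the $O(n)$ cells proves the first claim.

For the second claim, condition also on the whole first half. Then $\wh F_t$ has mean $K_v*\{F_t+\pi_t(\bar f-\check f)\}$ on $I$. Its variance in $\cH$ is at most
\[
Cv^{-5}n_t^{-1}\Big(1+\bar u_t^2+\int_{I^+}\check f^{\,2}\Big).
\]
By \eqref{eq:contrast}, (A1) and \eqref{eq:bsmooth}, we have $\|K_v*F_t-F_t\|\le Cv^S(\bar u_t+r_g)$.

It remains to bound the contribution of $\bar f-\check f$. Write $\check f=\check f_0+\sum_B\zeta_B{\bf 1}_B$, where $B$ runs over the bins and $\check f_0$ is the mean of $\check f$ given the treatments. Since $\bar f$ is Lipschitz on $I^+$, we have $\sup_{I^+}|\check f_0-\bar f|\le Cn^{-1/2}$. The $\zeta_B$ are independent and centered, with variances at most $Cn^{-1/2}$. In particular, $\E\int\check f^{\,2}\le C$.

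Minkowski's inequality gives $\|K_v*(\pi_t\chi)\|\le Cv^{-5/2}\int_{I^+}|\chi|$ for any function $\chi$. There are $\lceil\sqrt n\rceil$ bins, each of length at most $Cn^{-1/2}$, so
\[
\E\|K_v*\{\pi_t(\bar f-\check f)\}\|^2\le Cv^{-5}\big(n^{-1}+\sqrt n\cdot n^{-1/2}\cdot n^{-1}\big)\le Cv^{-5}/n .
\]
Combining these bounds, averaging over $G$ and using \eqref{eq:ubar}, we obtain $\E\ave_t\|\wh F_t-F_t\|^2\le Ce_n^2$. Markov's inequality completes the proof. \hfill$\square$

\subsection{Proof of Lemma \ref{lem:test}}

We first show that (ii) implies (i). Pass to a subinterval of $O$ on which $\dim\cQ_t^j$ is constant for each $j\le k$. If (i) fails, there is a first $j\le k-1$ for which $\partial_t^jq_t$ is a linear combination of the lower derivatives. Its coefficients are smooth. Differentiating this relation gives $\cQ_t^k=\cQ_t^{j-1}$. The identity function is then confounded at order $j-1$, contradicting $k=\klin$.

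Under (i), the $k$ derivatives are linearly independent on a subinterval of $O$. Since $k-1<\klin$, this subinterval contains a point $t_0$ with $d\,q_{t_0}\notin\cQ_{t_0}^{k-1}$. The $k+1$ functions $q_{t_0},\dots,\partial_t^{k-1}q_{t_0},\,d\,q_{t_0}$ remain linearly independent after restriction to a large compact interval $I$. They also remain so after averaging over the bins of a fine partition, since the Gram matrix converges as the mesh tends to zero. When $\cD$ is finite, we use the indicators of its points. This gives (B) at $t_0$, and by continuity on an interval around $t_0$. \hfill$\square$

\end{document}
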